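\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}

\newcommand{\bits}{\{0,1\}}
\newcommand{\R}{\mathcal R}
\newcommand{\Rb}{\overline{\mathcal R}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the composition theorem\\ for randomised query complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gavinsky, Lee and Santha, and independently Sanyal, proved that the randomised query complexity $\R$ satisfies
\[
\R(f\circ g^n)\in\Omega\Bigl(\R(f)\cdot\sqrt{\R(g)}\Bigr)
\]
for every relation $f$ and every promise function $g$.
We give a short proof with explicit constants.
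It rests on one recursively defined function on subcubes, which serves as a potential twice: first in turning a protocol for $f\circ g^n$ into a protocol for $f$, and then in computing $g$.
The square root comes from completing a square.
The only outside result used is Yao's minimax principle, applied once.
\end{abstract}

\section{Introduction}

Consider a relation $f\subseteq\bits^n\times\Xi$ with $\Xi$ finite, and write $f(z)$ for the non-empty set of correct answers on input $z$.
Consider also a promise function $g:\bits^m\to\{0,1,*\}$, whose \emph{legal} inputs are those not mapped to $*$.
The composed problem $f\circ g^n$ has input $x=(x_1,\dots,x_n)$, made of $n$ blocks of $m$ bits.
Its correct answers are the elements of $f(g(x_1),\dots,g(x_n))$ when all blocks are legal, and all elements of $\Xi$ otherwise.

Among randomised query protocols that err with probability at most $\eps$ on every input, let $\R_\eps$ be the least worst-case number of queries.
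Let $\Rb_\eps$ be the least \emph{expected} number of queries, maximised over inputs.
We abbreviate $\R_{1/3}$ to $\R$.
We prove that for all $\eps\ge0$ and $\delta>0$,
\[
\Rb_\eps(f\circ g^n)\ge\Rb_\eps(f)\cdot\sqrt{\R(g)/6}
\qquad\text{and}\qquad
\R_\eps(f\circ g^n)\ge\delta\cdot\R_{\eps+\delta}(f)\cdot\sqrt{\R(g)/6}.
\]
This is the main theorem of Gavinsky, Lee and Santha~\cite{GLS18}.
Their statement leaves the error parameters implicit; the journal version~\cite{GLSS23} takes $\eps=1/3$ and $\eps+\delta=4/9$.
Section~\ref{s:tight} shows that, for relations, the worst-case bound needs this difference between the two errors.

\subsection*{Previous work}

Ben-David and Kothari~\cite{BK16} obtained the bound for total $g$, up to a factor of $\sqrt{\log\R(g)}$.
We know of three proofs of the general case.

The proof in~\cite{GLS18} simulates the given protocol by a ``polarised'' tree, which it then restricts and trims.
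It also constructs, by an entropy argument, a distribution that is hard for $g$ at every level of bias.

Sanyal~\cite{San18} found a shorter proof, which is the closest to ours and was developed further in~\cite{GLSS23}.
He introduced the \emph{conflict complexity} $\chi(g)$, proved a composition theorem for it, and showed that $\R(g)\in O(\chi(g)^2)$.
The last step is the longest.
It cuts an optimal tree into phases and distinguishes cases according to whether a biased vertex is likely to be reached.
It then combines Pinsker's inequality, the chain rule for mutual information and Cauchy--Schwarz, and amplifies the small advantage obtained.

Ben-David, Blais, G\"o\"os and Maystre~\cite{BBGM22} proved a stronger theorem, with a measure $\mathrm{LR}(g)$ in place of $\sqrt{\R(g)}$.
There the comparison with $\sqrt{\R(g)}$ is easy, and the work lies in the composition itself.
It uses a minimax theorem for ratios and a more delicate simulation, which matches the total variation distance between transcripts.

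In a different direction, Ben-David and Blais~\cite{BB20} kept the full factor $\R(g)$ and replaced $\R(f)$ by a noisy-query measure.
Pednekar and Podder~\cite{PP26} recently showed that this loses only a factor of $O(\log n)$ when $f$ is a Boolean promise function; for relations the loss can be polynomial~\cite{BB20}.

\subsection*{Our approach}

We define a number $W(C)$ for every subcube $C$ by a one-line recursion, and let $w$ be its largest value.
Lemma~\ref{l:sim} simulates any protocol for $f\circ g^n$ with $w$ times fewer queries, and Lemma~\ref{l:hard} shows that $w^2\ge\R(g)/6$.

Several ingredients are borrowed.
The coupling used in the simulation is Sanyal's.
The number $W(C)$ is his conflict complexity for a pair of distributions conditioned on $C$, and the recursion expresses his observation that subtrees of optimal trees are optimal.
Lemma~\ref{l:sim} is his composition argument, with a potential function in place of the auxiliary process and the direct-sum claim.
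Measuring progress by the Hellinger affinity, as we do in Lemma~\ref{l:hard}, follows Ben-David and Blais~\cite{BB20}.

The new step is to \emph{multiply} that affinity by $w^2+W(C)$.
The product decreases at every single query of the greedy protocol for $g$ (Claim~\ref{c:step}), and this inequality replaces the entire information-theoretic analysis.
The proof needs no phases, no amplification, no special minimax theorem and no distribution on the inputs of $f$.

\section{The conflict time of a subcube}\label{s:W}

Let $\mu$ be a distribution on the legal inputs of $g$, under which both values of $g$ have positive probability.
It will be chosen in Section~\ref{s:compare}.
For a subcube $C\subseteq\bits^m$ and $a\in\bits$, put
\[
\mu_a(C)=\mu\bigl(C\cap g^{-1}(a)\bigr).
\]
Call $C$ \emph{mixed} if $\mu_0(C)$ and $\mu_1(C)$ are both positive.
A mixed subcube contains two distinct points, so it has a free coordinate.

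For a coordinate $j$ that is free in $C$ and a bit $b$, let $C^{j,b}=\{y\in C: y_j=b\}$ and
\[
p_a(b)=\frac{\mu_a(C^{j,b})}{\mu_a(C)},
\qquad
q(b)=\min\{p_0(b),p_1(b)\},
\]
whenever the denominators are positive.
These numbers depend on $C$ and $j$, which will be clear from the context.
By induction on the dimension, define $W(C)=0$ if $C$ is not mixed, and otherwise
\begin{equation}\label{e:W}
W(C)=1+\min_{j\text{ free in }C}\ \sum_{b\in\bits}q(b)\cdot W(C^{j,b}).
\end{equation}

Let $w=\max_C W(C)$, and let $C^*$ attain the maximum.
The whole cube is mixed, so $w\ge1$ and $C^*$ is mixed as well.
For $a\in\bits$, let $\nu_a$ be $\mu$ conditioned on $C^*\cap g^{-1}(a)$.

Informally, a query to coordinate $j$ can be answered by $b$ with probability $q(b)$ without knowing the value of $g$.
With the remaining probability there is a \emph{conflict}, and that value is needed.
Then $W(C)$ is the least expected number of queries that provokes a conflict, starting from $C$.

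\section{From a protocol for $f\circ g^n$ to a protocol for $f$}\label{s:sim}

\begin{lemma}\label{l:sim}
For every protocol $\cP$ with inputs in $(\bits^m)^n$ there is a protocol $\cP'$ with inputs in $\bits^n$ such that, for every $z\in\bits^n$ and for $X\sim\nu_{z_1}\times\dots\times\nu_{z_n}$:
\begin{itemize}
\item the outputs of $\cP'(z)$ and $\cP(X)$ have the same distribution;
\item the numbers $N$ and $T$ of queries made by $\cP'(z)$ and $\cP(X)$ satisfy $\E[N]\le\E[T]/w$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\cP'$ can toss the coins of $\cP$ in advance, we may assume that $\cP$ is deterministic.

\emph{The protocol.}
$\cP'$ runs $\cP$, answers its queries and returns its output.
It keeps subcubes $C_1,\dots,C_n$, all initially $C^*$.
Suppose that $\cP$ asks for bit $j$ of block $i$.
If $j$ is fixed in $C_i$, the fixed value is returned.
Otherwise $\cP'$ draws a fresh uniform $r\in[0,1)$, answers
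\[
b=\begin{cases}1&\text{if } r<p_{z_i}(1),\\ 0&\text{otherwise,}\end{cases}
\]
and replaces $C_i$ by $C_i^{j,b}$.
To find $b$, it queries $z_i$ only if it has not done so before and the two possible values of $z_i$ give different answers for this $r$.

This is well defined: $\mu_{z_i}(C_i)$ stays positive, and $C_i$ stays mixed for as long as $z_i$ is unqueried, because an answer $b$ given without $z_i$ has $p_0(b),p_1(b)>0$.
Note that when $z_i$ is unqueried, the probability of answering $b$ and leaving $z_i$ unqueried is exactly $q(b)$.

\emph{The output.}
Given the answers so far, the blocks of $X$ are independent, and $X_i$ is distributed as $\mu$ conditioned on $C_i\cap g^{-1}(z_i)$.
So a free bit $j$ of $X_i$ equals $1$ with probability $p_{z_i}(1)$, just as in the simulation.
Hence the simulated run of $\cP$ is distributed as its run on $X$, and we may let $T$ count the simulated queries.

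\emph{The cost.}
Consider the potential
\[
\Phi=\sum_{i:\ z_i\text{ unqueried}}W(C_i).
\]
It changes only when $\cP$ asks for a free bit $j$ of a block $i$ with $z_i$ unqueried.
Given the whole history, the term $W(C_i)$ is then replaced by a term with expectation $\sum_b q(b)\,W(C_i^{j,b})$, which is at least $W(C_i)-1$ by~\eqref{e:W}.
Thus each query of $\cP$ lowers $\Phi$ by at most $1$ in expectation.
At the start $\Phi=nw$, and at the end $\Phi\le(n-N)\,w$.
Summing over the boundedly many steps,
\[
nw-\E[T]\le(n-\E[N])\,w. \qedhere
\]
\end{proof}

\section{Comparing $w$ with the complexity of $g$}\label{s:compare}

\subsection{Choosing $\mu$}

We use the minimax principle in its usual form.

\begin{fact}[Yao~\cite{Yao77}]\label{f:yao}
If $\R(g)\ge1$, then there is a distribution $\mu$ on the legal inputs of $g$ under which every deterministic protocol of depth less than $\R(g)$ errs with probability more than $1/3$.
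\end{fact}

Fix this $\mu$.
The two constant protocols show that both values of $g$ have positive probability, so Section~\ref{s:W} applies.

\begin{lemma}\label{l:hard}
For this $\mu$ we have $w^2\ge\R(g)/6$.
\end{lemma}

The proof uses the quantities
\[
B(C)=\sqrt{\mu_0(C)\,\mu_1(C)}
\qquad\text{and}\qquad
\Psi(C)=B(C)\cdot\bigl(w^2+W(C)\bigr),
\]
which are non-negative and vanish unless $C$ is mixed.

\begin{claim}\label{c:step}
If $C$ is mixed and $j$ attains the minimum in~\eqref{e:W}, then
\[
\Psi(C^{j,0})+\Psi(C^{j,1})\le\Psi(C)-\tfrac12B(C).
\]
\end{claim}

\begin{proof}
For all $p,p'\ge0$ and $0\le V\le w$,
\begin{equation}\label{e:sq}
\sqrt{pp'}\cdot(w^2+V)\ \le\ \frac{p+p'}2\cdot w^2+\min\{p,p'\}\cdot\Bigl(V+\frac12\Bigr).
\end{equation}
Indeed, write $\{p,p'\}=\{s^2,(s+d)^2\}$ with $s,d\ge0$.
The right-hand side minus the left-hand side is then
\[
\tfrac12w^2d^2-sdV+\tfrac12s^2\ \ge\ \tfrac12(wd-s)^2\ \ge\ 0 .
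\]
Now $B(C^{j,b})=B(C)\sqrt{p_0(b)\,p_1(b)}$.
Apply~\eqref{e:sq} to $p_0(b)$, $p_1(b)$ and $V=W(C^{j,b})$, and sum over $b$:
\[
\frac{\Psi(C^{j,0})+\Psi(C^{j,1})}{B(C)}
\ \le\ w^2+\sum_b q(b)\,W(C^{j,b})+\frac12\sum_b q(b)
\ \le\ w^2+\bigl(W(C)-1\bigr)+\frac12 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:hard}]
Let $\cL_0=\{\bits^m\}$.
Obtain $\cL_{t+1}$ from $\cL_t$ by splitting each mixed subcube along a coordinate that attains the minimum in~\eqref{e:W}, and keeping the other subcubes.
Then $\cL_t$ is the set of leaves of a deterministic protocol of depth at most $t$.
Label each leaf by its likelier value of $g$.
For $t<\R(g)$, Fact~\ref{f:yao} gives
\[
\frac13<\sum_{C\in\cL_t}\min\{\mu_0(C),\mu_1(C)\}\le\sum_{C\in\cL_t}B(C).
\]
By Claim~\ref{c:step}, the non-negative sum $\sum_{C\in\cL_t}\Psi(C)$ therefore drops by more than $1/6$ in each of the first $\R(g)$ steps.
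Its initial value is at most $\frac12(w^2+w)\le w^2$, because $B(\bits^m)\le\frac12$ and $w\ge1$.
\end{proof}

\subsection{Summing up}

\begin{theorem}\label{t:main}
For every relation $f\subseteq\bits^n\times\Xi$, every $g:\bits^m\to\{0,1,*\}$, and all $\eps\ge0$ and $\delta>0$,
\[
\Rb_\eps(f\circ g^n)\ge\Rb_\eps(f)\cdot\sqrt{\R(g)/6}
\qquad\text{and}\qquad
\R_\eps(f\circ g^n)\ge\delta\cdot\R_{\eps+\delta}(f)\cdot\sqrt{\R(g)/6}.
\]
In particular, $\R_{1/3}(f\circ g^n)\ge\frac1{23}\cdot\R_{4/9}(f)\cdot\sqrt{\R_{1/3}(g)}$.
\end{theorem}

\begin{proof}
We may assume that $\R(g)\ge1$.
Apply Lemma~\ref{l:sim} to a protocol witnessing $\Rb_\eps(f\circ g^n)$.
For every $z$, the random input $X$ of that lemma always satisfies $g(X_i)=z_i$ for all $i$, so its correct answers are exactly $f(z)$.
Hence $\cP'$ solves $f$ with error at most $\eps$, making at most $\Rb_\eps(f\circ g^n)/w$ expected queries on every input.
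Lemma~\ref{l:hard} now gives the first inequality.

The second follows from the first, since $\R_\eps(f\circ g^n)\ge\Rb_\eps(f\circ g^n)$ and $\Rb_\eps(f)\ge\delta\cdot\R_{\eps+\delta}(f)$.
For the latter, stop a protocol witnessing $\Rb_\eps(f)$ just before it exceeds $\Rb_\eps(f)/\delta$ queries; by Markov's inequality this adds at most $\delta$ to the error.
Finally, take $\eps=1/3$ and $\delta=1/9$, and note that $9\sqrt6<23$.
\end{proof}

When $f$ is a total or promise \emph{function}, majority voting gives $\R(f)\in O(\R_{4/9}(f))$, so the same error $1/3$ can be used throughout.

\section{Tightness}\label{s:tight}

Nothing in this section is needed for Theorem~\ref{t:main}.
For $m\ge4$, let $g_0$ be the gap-majority function on $m$ bits.
It equals $0$ on inputs of weight at most $m/2-\sqrt m$, equals $1$ on inputs of weight at least $m/2+\sqrt m$, and is $*$ elsewhere.
It is shown in~\cite{GLS18,GLSS23} that $\R(g_0)\in\Theta(m)$, and that for $n=m$ some relation $f_0$ has $\R_{4/9}(f_0)\in\Theta(\sqrt n)$ and $\R(f_0\circ g_0^n)\in\Theta(n)$.
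So the square root in Theorem~\ref{t:main} is optimal.

We add that the worst-case bound is false for relations if both sides have error exactly $1/3$.

\begin{proposition}
For all $m\ge4$ and $\ell\ge1$ there are $n$ and a relation $f$ on $n$ bits with $\R_{1/3}(f\circ g_0^n)\le\ell\le\R_{1/3}(f)$.
\end{proposition}

\begin{proof}
Let $k$ be large, $n=k\ell$, $K=2^k$ and $s=\lfloor2K/3\rfloor$, so that $\frac23-\frac1K\le\frac sK<\frac23$.
Split $z\in\bits^n$ into $k$ groups of $\ell$ bits, and let $u(z)\in\bits^k$ list their parities.
Let $f(z)$ consist of the $s$-element subsets of $\bits^k$ that contain $u(z)$.
For uniform $z$, the string $u(z)$ is still uniform after fewer than $\ell$ queries, so the success probability is $s/K<2/3$.
Hence $\R_{1/3}(f)\ge\ell$.

To solve $f\circ g_0^n$, read one random bit from each of the $\ell$ blocks in the first group.
Their parity $a$ equals the first bit of $u(z)$ with probability at least $\frac12+\gamma$, where $\gamma=\frac12(2/\sqrt m)^\ell$.
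Output all $K/2$ strings that start with $a$, together with a uniformly random set of $s-K/2$ others.
With $\theta=2s/K-1<1/3$, the success probability is at least
\[
\Bigl(\frac12+\gamma\Bigr)+\Bigl(\frac12-\gamma\Bigr)\theta
=\frac sK+\gamma(1-\theta)
\ge\frac23-\frac1K+\frac{2\gamma}3 ,
\]
which is at least $2/3$ once $k$ is large enough.
\end{proof}

\section{Conclusions}

The composition theorem follows from reading the recursion~\eqref{e:W} in two ways.
As an inequality valid for \emph{every} coordinate, it limits how fast any protocol can provoke conflicts.
As an equality for the \emph{best} coordinate, it yields a protocol for $g$ with $O(w^2)$ queries.

We have not reproved the finer bounds in terms of max-conflict complexity~\cite{GLSS23} or $\mathrm{LR}$~\cite{BBGM22}.
It would be interesting to know whether they admit equally short proofs.

\begin{thebibliography}{BBGM22}

\bibitem[BB20]{BB20}
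S.~Ben-David and E.~Blais.
A tight composition theorem for the randomized query complexity of partial functions.
\emph{FOCS}, 2020. arXiv:2002.10809.

\bibitem[BBGM22]{BBGM22}
S.~Ben-David, E.~Blais, M.~G\"o\"os and G.~Maystre.
Randomised composition and small-bias minimax.
\emph{FOCS}, 2022. arXiv:2208.12896.

\bibitem[BK16]{BK16}
S.~Ben-David and R.~Kothari.
Randomized query complexity of sabotaged and composed functions.
\emph{ICALP}, 2016. arXiv:1605.09071.

\bibitem[GLS18]{GLS18}
D.~Gavinsky, T.~Lee and M.~Santha.
On the randomised query complexity of composition.
arXiv:1801.02226, 2018.

\bibitem[GLSS23]{GLSS23}
D.~Gavinsky, T.~Lee, M.~Santha and S.~Sanyal.
Optimal composition theorem for randomized query complexity.
\emph{Theory of Computing}, 19(9):1--35, 2023.
Preliminary version in \emph{ICALP}, 2019; arXiv:1811.10752.

\bibitem[PP26]{PP26}
S.~Pednekar and S.~Podder.
Composition theorem for randomized query complexity.
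arXiv:2611.08574, 2026.

\bibitem[San18]{San18}
S.~Sanyal.
A composition theorem via conflict complexity.
arXiv:1801.03285, 2018.

\bibitem[Yao77]{Yao77}
A.~C.-C.~Yao.
Probabilistic computations: toward a unified measure of complexity.
\emph{FOCS}, 1977.

\end{thebibliography}

\end{document}
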